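\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\lcm}{\mathrm{lcm}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}
\title[Counting Hopf-Galois Structures]
{Counting Hopf-Galois Structures on Field Extensions with Cyclic Sylow
Subgroups or of Squarefree Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{12F10, 16T05}
\keywords{Hopf-Galois structures; field extensions; cyclic Sylow
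subgroups; squarefree degree}

\begin{abstract}
Let $L/K$ be a Galois extension of any finite degree whose Galois group
has cyclic Sylow subgroups. We find all groups occurring as the type of
a Hopf-Galois structure on $L/K$, the number of structures of each
type, and the total number. The types need not be soluble. We also give
a criterion for an arbitrary separable extension of squarefree degree
to admit a Hopf-Galois structure, and count its structures by type and
in total. Thus either hypothesis can be removed from the enumeration of
Alabdali and Byott for cyclic extensions of squarefree degree.
\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

Let $L/K$ be a separable field extension of finite degree $n$. By a
theorem of Greither and Pareigis \cite{GP}, its Hopf-Galois structures
are parametrised by certain regular permutation groups of degree $n$.
The isomorphism class of such a group is the \emph{type} of the
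structure. If $L/K$ is Galois with group $\Gamma$, we write
$e(\Gamma,G)$ for the number of structures of type $G$.

Alabdali and Byott computed $e(\Gamma,G)$, and its sum over $G$, for
$\Gamma$ cyclic of squarefree order \cite{AB18}. They later found
$e(\Gamma,G)$ for all groups of squarefree order, remarking that they
had no manageable formula for the sum \cite{AB20}. For cyclic $\Gamma$,
the prime power case is due to Kohl \cite{Kohl} and Byott \cite{By07},
the nilpotent types were counted by Byott \cite{By13}, and the possible
types were determined by Tsang \cite{Ts22}. Cyclic extensions of
arbitrary degree are also the subject of the thesis of Samways
\cite{Sam}. Groups of order $p^2q$ and $p^aq$ with cyclic Sylow
subgroups are treated in \cite{CCD} and \cite{AP}. Recently Damele
\cite{Dam} studied the simple skew braces whose multiplicative group
has cyclic Sylow subgroups, and showed that their additive groups have
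prime order or are of the form $\PSL_2(p)$. Such examples come from a
construction of Tsang \cite{Ts23}. For non-normal extensions of
squarefree degree, the enumeration problem was raised by Byott and
Martin-Lyons \cite{BML}. It has been solved for degree $pq$
\cite{BML,Dar1} and studied for degrees related to Cunningham chains
\cite{Dar2}.

In this paper we solve the enumeration problem for all Galois
extensions whose group is a \emph{$C$-group} (a group with cyclic Sylow
subgroups), and for all separable extensions of squarefree degree.

We write $n_q$ for the largest power of the prime $q$ dividing $n$,
$U(n)$ for the unit group of $\Z/n\Z$, $\varphi$ for Euler's function,
and $\omega(n)$ for the number of primes dividing $n$. Let $\Gamma$ be a
$C$-group of order $n$. Its commutator subgroup is a cyclic Hall
subgroup, of odd order $\gamma$ say. For $q\mid\gamma$, let
$\psi_q\colon\Gamma\to U(n_q)$ give the action of $\Gamma$ on its Sylow
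$q$-subgroup. For other primes $q\mid n$, put $\psi_q=1$. The order
$r_q$ of $\psi_q$ divides $q-1$, and $r_q>1$ exactly when $q\mid\gamma$.

We next describe the types. An \emph{ordinary core} is a $2$-group which
is cyclic (possibly trivial), dihedral (including the four-group $V_4$)
or generalised quaternion. An \emph{exceptional core} is one of
$$ V_4\rtimes C_{3^b},\qquad Q_8\rtimes C_{3^b},\qquad \PSL_2(p),\qquad
\SL_2(p), $$
where $b\ge1$, the actions are nontrivial, and $p\ge5$ is prime. We call
a group \emph{standard} if it has the form
$$ G=C_g\rtimes(C_k\times G_0), $$
where $G_0$ is a core of order $n_0$ and the following conditions hold:
\begin{itemize}
\item $g$ and $k$ are odd, and $g$, $k$, $n_0$ are pairwise coprime;
\item the action is nontrivial on each nontrivial Sylow subgroup of $C_g$;
\item if $G_0$ is dihedral or quaternion, it has a cyclic subgroup of
index $2$ acting trivially;
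\item if $G_0$ is exceptional, it acts trivially.
\end{itemize}
The image of the action is a cyclic subgroup $D$ of $U(g)$. We put
$d=|D|$, $n_1=gk$, $d_0=\gcd(d,n_0)$ and $d_1=d/d_0$.

For an ordinary core, set $E=n_0/\lcm(d_0,\gcd(n_0,4))$. For an
exceptional core, define $E=E(\Gamma,G_0)$ as follows.
\begin{itemize}
\item[(a)] If $G_0$ is soluble and $r_3=2$, then $E=n_0$.
\item[(b)] If $G_0=\PSL_2(p)$ or $\SL_2(p)$, $r_p=p-1$, and $r_q=1$ for
all other primes $q\mid n_0$, then
$E=p(p-1)\varphi(n_0/p)/\varphi(p-1)$.
\item[(c)] If $G_0=\PSL_2(p)$ or $\SL_2(p)$ with $p\equiv1\pmod4$,
$r_p=p-1$, $r_q=2$ for $q\mid\frac{p+1}2$, and $r_q=1$ for
$q\mid p-1$, then $E=|Z(G_0)|\,\gamma_0\,\varphi(\gamma_0)$, where
$\gamma_0=p(p+1)/2$.
\end{itemize}
In all remaining cases $E=0$.

\begin{theorem}\label{type}
Let $\Gamma$ be a $C$-group and let $G$ be any group of the same order
$n$. Then $e(\Gamma,G)=0$ unless $G$ is standard and
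$\gcd(d,\gamma)=1$. When these conditions hold,
\begin{equation}\label{e-formula}
 e(\Gamma,G)=2^{\omega(g)}\,E\,\frac{n_1}{\lcm(d_1,t)}
 \sum_{\chi}\ \prod_{q\mid\gcd(g,\gamma)}\rho_q(\chi_q).
\end{equation}
Here $t$ is the product of the primes dividing $n_1$ but not $\gamma$,
the sum is over the $\varphi(d)$ surjective homomorphisms
$\chi\colon\Gamma\to D$, $\chi_q$ is the reduction of $\chi$ modulo
$n_q$, and
$$ \rho_q(\chi_q)=\begin{cases}
 1&\text{if }\chi_q\ne\psi_q^{\pm1},\\
 (n_q+1)/(2n_q)&\text{if }\chi_q=\psi_q^{\pm1}\text{ and }r_q>2,\\
 1/n_q&\text{if }\chi_q=\psi_q\text{ and }r_q=2.\end{cases} $$
\end{theorem}

For squarefree $n$ this is the main theorem of \cite{AB20}. For cyclic
$\Gamma$ it specialises as follows.

\begin{corollary}\label{cyclic}
Let $n^*$ be the product of the primes dividing $n$, doubled if
$4\mid n$. A cyclic extension of degree $n$ admits
$$ 2^{\omega(g)}\varphi(d)\,\frac{n}{\lcm(d,n^*)} $$
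Hopf-Galois structures of type $G$ for each standard group $G$ of order
$n$ with ordinary core, and no others.
\end{corollary}

When $n$ is squarefree the last factor is $1$, giving
\cite[Theorem 1]{AB18}. The list of types in Corollary \ref{cyclic} is
that of \cite{Ts22}. We have not been able to compare the count with the
full text of \cite{Sam}, and claim no priority for the cyclic case.

To state the total, let $m$ be a divisor of $n$ prime to $\gamma$, and
put $\delta=\gcd(m,q-1)$. For odd $q\mid n$, define
$$ W_q(m)=\begin{cases}
 \varphi(n_q/m_q)&\text{if }q\mid m,\\
 2(\delta-1)n_q/q&\text{if }q\nmid m\gamma,\\
 (2\delta-1)n_q&\text{if }q\mid\gamma,\ r_q\nmid m,\\
 (2\delta-3)n_q+2&\text{if }q\mid\gamma,\ r_q\mid m.\end{cases} $$
For even $n$, let $W_2(m)$ be $0$ if $m$ is odd, $n_2/2$ if $m_2=2$ and
$8\mid n$, and $\varphi(n_2/m_2)$ otherwise. For a Hall divisor $N$ of
$n$ (that is, $\gcd(N,n/N)=1$), put
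$$ S(N)=\sum_{m\mid N,\ \gcd(m,\gamma)=1}\ \prod_{q\mid N}W_q(m). $$

\begin{theorem}\label{total}
The number of Hopf-Galois structures on a Galois extension whose group
$\Gamma$ is a $C$-group of order $n$ is
$$ S(n)+\sum_{G_0}E(\Gamma,G_0)\,S(n/|G_0|), $$
where $G_0$ runs through the exceptional cores whose order is a Hall
divisor of $n$. The second sum is empty if $4\nmid n$.
\end{theorem}

Finally, let $L/K$ be separable of squarefree degree $n$, with normal
closure $\widetilde L$. Put $\Gamma=\Gal(\widetilde L/K)$ and
$\Gamma_1=\Gal(\widetilde L/L)$. We call $L/K$ \emph{admissible} if it
has a chain of intermediate fields $L_q$, one for each prime $q\mid n$,
with two properties.
\begin{itemize}
\item $[L_q:K]$ is the product of the primes $p\le q$ dividing $n$.
\item The Galois group $\Gamma^{(q)}$ of the normal closure of $L_q/K$
has a normal elementary abelian Sylow $q$-subgroup. As a module over
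$\F_q[\Gamma^{(q)}]$, this subgroup is either one-dimensional, with
character $\psi_q$, or the sum of two one-dimensional modules with
distinct characters $\psi_q$, $\psi_q'$.
\end{itemize}
We regard these as characters of $\Gamma$, and let $r_q$ be the order of
$\psi_q$, or of $\psi_q/\psi_q'$ in dimension two. Each prime $q\mid n$
falls into one of four cases. In each we define numbers $f_q(\chi)$, for
$\chi\colon\Gamma\to U(q)$, and $W_q(m)$. Again $\delta=\gcd(m,q-1)$.
\begin{itemize}
\item[(i)] Dimension one, $\psi_q=1$. Then $f_q(1)=1$, and
$f_q(\chi)=2$ for $\chi\neq1$. Also $W_q(m)=1$ if $q\mid m$, and
$W_q(m)=2\delta-2$ otherwise.
\item[(ii)] Dimension one, $\psi_q\ne1$, $\psi_q(\Gamma_1)=1$. Then
$f_q(1)=q$, and $f_q(\chi)=2q\rho_q(\chi)$ for $\chi\ne1$. Also
$W_q(m)=(2\delta-3)q+2$ if $r_q\mid m$, and $W_q(m)=(2\delta-1)q$
otherwise.
\item[(iii)] Dimension one, $\psi_q(\Gamma_1)\ne1$. Then $f_q$ is as in
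(i), and $W_q(m)=2\delta-1$.
\item[(iv)] Dimension two. Let $\kappa=q$ if $\psi_q$, $\psi_q'$ are both
nontrivial but trivial on $\Gamma_1$, and $\kappa=1$ otherwise. Then
$f_q(\chi)$ is $\kappa$ times the number of signs for which
$\chi=(\psi_q/\psi_q')^{\pm1}$. Also $W_q(m)=2\kappa$ if $r_q\mid m$, and
$W_q(m)=0$ otherwise.
\end{itemize}
Every group of squarefree order is standard, with $g=|G'|$.

\begin{theorem}\label{sqfree}
A separable extension $L/K$ of squarefree degree $n$ admits a
Hopf-Galois structure if and only if it is admissible. In that case the
number of structures of type $G$, and the total number, are respectively
$$ \sum_\chi\prod_{q\mid n}f_q(\chi_q)\qquad\text{and}\qquad
   \sum_{m\mid m_0}\prod_{q\mid n}W_q(m). $$
Here $\chi$ runs through the surjective homomorphisms $\Gamma\to D$
trivial on $\Gamma_1$, we put $\chi_q=1$ for $q\nmid g$, and $m_0$ is the
degree of the largest abelian subextension of $L/K$.
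\end{theorem}

The proofs build a structure one prime at a time. The number of ways to
adjoin a prime depends on the structure already built only through a
single integer $m$, which we define in the next section.

\section{Preliminaries on Hopf-Galois structures}

Let a finite group $\Gamma$ act transitively on a set $\Omega$, with base
point $1$ and stabiliser $\Gamma_1$. For a separable extension $L/K$ we
take $\Gamma=\Gal(\widetilde L/K)$, $\Gamma_1=\Gal(\widetilde L/L)$ and
$\Omega=\Gamma/\Gamma_1$. The theorem of \cite{GP} says that the
Hopf-Galois structures on $L/K$ correspond bijectively to the regular
subgroups of $\Perm(\Omega)$ normalised by $\Gamma$.

A regular subgroup is the group of left translations for a unique group
law on $\Omega$ with identity $1$, and its normaliser is the holomorph of
that law. We therefore define a \emph{structure} on $\Omega$ to be a
group $G=(\Omega,*)$ with identity $1$ such that $\Gamma$ acts through
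$\Hol(G)=G\rtimes\Aut(G)$. Thus
$$ x\cdot y=(x\cdot1)*\lambda_x(y)\qquad(x\in\Gamma,\ y\in\Omega) $$
with $\lambda_x\in\Aut(G)$. Our task is to count structures. In the
Galois case $\Omega=\Gamma$, we speak of structures on $\Gamma$ and use
the following form of the count.

\begin{lemma}[\cite{By96}]\label{byott}
The number of regular embeddings $\Gamma\to\Hol(G)$ is
$e(\Gamma,G)|\Aut(G)|$. It is also $|\Aut(\Gamma)|$ times the number of
regular subgroups of $\Hol(G)$ isomorphic to $\Gamma$.
\end{lemma}

If $M$ is a characteristic subgroup of a structure $G$, then $\Gamma$
permutes the cosets of $M$, and $G/M$ is a structure on the set of
cosets. When $\Omega=\Gamma$, the set $M$ is the stabiliser of the
identity coset, so it is also a subgroup of $\Gamma$.

Let $\widehat\Omega$ be the group of linear characters of $\Gamma$
trivial on $\Gamma_1$, viewed as functions on $\Omega$. For a structure
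$G$, define
$$ X(G)=\{\xi\in\widehat\Omega:\xi\text{ is a character of }G\},
   \qquad m(G)=|X(G)|. $$
A character $\xi$ of $G$ lies in $X(G)$ precisely when
$\xi(x\cdot y)=\xi(x\cdot1)\xi(y)$ for all $x$, $y$. Equivalently,
$\xi\lambda_x=\xi$ for all $x$.

In this paper either $\Gamma$ is a $C$-group or $|\Omega|$ is squarefree,
so $\widehat\Omega$ is cyclic. Hence \emph{an element of $\widehat\Omega$
lies in $X(G)$ if and only if its order divides $m(G)$}. For odd $q$ we
fix an embedding of the cyclic group $U(q^\alpha)$ in $\mathbb C^\times$,
so that homomorphisms into $U(q^\alpha)$ count as characters.

\section{Preliminaries on $C$-groups and standard groups}

A $C$-group $\Gamma$ of order $n$ is a semidirect product
$\langle\sigma\rangle\rtimes\langle\tau\rangle$ of cyclic groups of
coprime orders $\gamma$ and $n/\gamma$, where
$\tau\sigma\tau^{-1}=\sigma^a$ and $\gcd(a-1,\gamma)=1$
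\cite[10.1.10]{Rob}. So it is standard, with cyclic core and $g=\gamma$.
It has a Sylow tower: for each $q$ there is a normal Hall subgroup for
the set of primes exceeding $q$. Let $r$ be the order of $a$ modulo
$\gamma$. The automorphisms of $\Gamma$ are $\sigma\mapsto\sigma^i$,
$\tau\mapsto\sigma^j\tau^v$, with $i\in U(\gamma)$, $j$ arbitrary, and
$v\in U(n/\gamma)$ congruent to $1$ modulo $r$. Thus
\begin{equation}\label{aut}
 |\Aut(\Gamma)|=\gamma\,\varphi(\gamma)\,\varphi(n/\gamma)/\varphi(r).
\end{equation}

\begin{lemma}\label{standard}
Two standard groups of order $n$ are isomorphic if and only if they have
isomorphic cores, the same $g$, and the same $D$.
\end{lemma}
\begin{proof}
The core is ordinary exactly when $G$ has a normal $2$-complement, and it
is then a Sylow $2$-subgroup. Otherwise it is a Hall $\{2,3\}$-subgroup
if $G$ is soluble, and the last term of the derived series if not. So $G$
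determines $G_0$, and hence the normal Hall subgroup $M=C_gC_k$. It then
determines $C_g=G'\cap M$ and the image $D$ of $G$ in $\Aut(C_g)=U(g)$.

Conversely, any two permitted surjections $C_k\times G_0\to D$ differ by
an automorphism of $C_k\times G_0$. This is clear on a cyclic factor. For
dihedral or quaternion $G_0$, it holds because $\Aut(G_0)$ is transitive
on the cyclic subgroups of index $2$.
\end{proof}

\begin{lemma}\label{cycle}
Let $R=\Z/p^\alpha\Z$ and $s\equiv1\pmod p$. If $p$ is odd, the map
$a\mapsto sa+v$ is a single cycle on $R$ if and only if $v$ is a unit. If
$p=2$ and $\alpha\ge2$, it is a single cycle if and only if $v$ is a unit
and $s\equiv1\pmod4$.
\end{lemma}
\begin{proof}
The $j$th iterate takes $0$ to $v(1+s+\dots+s^{j-1})$. Unless $p=2$ and
$s\equiv3\pmod4$, the sum has the same $p$-adic valuation as $j$. In the
excluded case, the orbit of $0$ under the square of the map lies in $4R$.
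\end{proof}

We shall need the following theorem of Suzuki.

\begin{lemma}[\cite{Suz}]\label{suzuki}
Let $G$ be a finite insoluble group whose Sylow subgroups of odd order
are cyclic and whose Sylow $2$-subgroups are dihedral or generalised
quaternion. Then $G$ has a subgroup $M\times G_0$ of index at most $2$,
where $G_0$ is $\PSL_2(p)$ or $\SL_2(p)$ for a prime $p\ge5$, and $M$ is
a $C$-group of order prime to $|G_0|$.
\end{lemma}

\section{Automorphisms and the Holomorph}

In this section $q$ is an odd prime and $R=\Z/q^\alpha\Z$ with
$\alpha\ge1$. For a homomorphism $s$ from a group to $R^\times$, let
$R(s)$ be the corresponding module. Its cocycles are the maps $u$ with
$u(xy)=u(x)+s(x)u(y)$. If $s$ has order prime to $q$, we put
$$ c(s)=1\ \text{ if }s=1,\qquad c(s)=q^\alpha\ \text{ if }s\ne1. $$
In the second case some $s(x)-1$ is a unit. So for a group of order prime
to $q$ there are exactly $c(s)$ cocycles, all of them coboundaries.

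If $\Gamma=Q\rtimes\Delta$ and $s$ is trivial on $Q$, then restriction
gives a bijection
\begin{equation}\label{split}
 Z^1(\Gamma,R(s))\longrightarrow
 \Hom_\Delta(Q,R(s))\times Z^1(\Delta,R(s)),
\end{equation}
with inverse given by $u(vy)=u(v)+u(y)$ for $v\in Q$, $y\in\Delta$.

The next lemma generalises the coordinates used for groups of order $pq$
in \cite{BML}.

\begin{lemma}\label{hol}
Let $H$ have order prime to $q$, let $\chi\in\Hom(H,R^\times)$, and let
$G=R\rtimes_\chi H$. Then $\Hol(G)$ consists of the permutations
$$ [s,u,w,h]\colon(a,b)\mapsto(sa+u+w\chi(hb),\,hb), $$
where $s\in R^\times$, $u,w\in R$, $w=0$ if $\chi=1$, and $h\in\Hol(H)$
satisfies $\chi(hb)=\chi(h1)\chi(b)$ for all $b$. The parameters are
unique, and
\begin{equation}\label{mult}
 [s,u,w,h][s',u',w',h']=[ss',\,u+su',\,w+s\chi(h1)^{-1}w',\,hh'].
\end{equation}
Exactly $\varphi(q^\alpha)c(\chi)$ automorphisms of $G$ induce the
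identity on $H$.
\end{lemma}
\begin{proof}
An automorphism of $G$ acts on $R$ by some $s\in R^\times$, and induces
some $\theta\in\Aut(H)$ with $\chi\theta=\chi$. Every such pair is
realised by $(a,b)\mapsto(sa,\theta b)$. The automorphisms trivial on
both $R$ and $G/R$ correspond to cocycles $H\to R(\chi)$, and these are
coboundaries. So $\Aut(G)$ consists of the maps
$$ (a,b)\mapsto(sa+v(1-\chi(b)),\,\theta b),\qquad v\in R. $$
This proves the last assertion. Composing with the left translations
$(a,b)\mapsto(a_0+\chi(b_0)a,b_0b)$ gives exactly the stated
permutations. Uniqueness holds because $1$ and $\chi$ are linearly
independent over $R$ when $\chi\ne1$. For (\ref{mult}), substitute
$\chi(h'b)=\chi(h1)^{-1}\chi(hh'b)$ in the composite.
\end{proof}

Now suppose that $|\Omega|_q=q^\alpha$ and that $\Gamma$ has a normal
Sylow $q$-subgroup $Q$. On any transitive $\Gamma$-set, each $Q$-orbit
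has size equal to the $q$-part of the size of the set. Hence the set
$\overline\Omega$ of $Q$-orbits on $\Omega$ is the only
$\Gamma$-invariant partition of $\Omega$ into blocks of size $q^\alpha$.

Let $G$ be a structure on $\Omega$ with a normal cyclic Sylow
$q$-subgroup. The quotient by this subgroup is then a structure $H$ on
$\overline\Omega$, and conjugation gives $\chi\colon H\to R^\times$. By
Lemma \ref{hol}, $\chi\in X(H)$. We say that $G$ \emph{lies over}
$(H,\chi)$.

\begin{proposition}\label{lift}
Let $H$ be a structure on $\overline\Omega$, and let $\chi\in X(H)$
satisfy $\chi^{q-1}=1$. Let $N(\chi)$ be the number of triples
$$ s\in\Hom(\Gamma,R^\times),\qquad u\in Z^1(\Gamma,R(s)),\qquad
   w\in Z^1(\Gamma,R(s/\chi)), $$
with $w=0$ if $\chi=1$, such that $u+w$ vanishes on $\Gamma_1$ and the
maps $a\mapsto s(x)a+u(x)+w(x)$, for $x\in Q$, act transitively on $R$.
Then the number of structures $G$ lying over $(H,\chi)$ is
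$$ N(\chi)/(\varphi(q^\alpha)c(\chi)). $$
If $\chi\neq1$ then $m(G)=m(H)$. If $\chi=1$ then $m(G)=m(H)|R/I|$, where
$I$ is the ideal generated by all $s(x)-1$.
\end{proposition}
\begin{proof}
Put $G_\chi=R\rtimes_\chi H$. By the Schur--Zassenhaus theorem, each
structure over $(H,\chi)$ is isomorphic to $G_\chi$ by a map inducing the
identity on $H$. By Lemma \ref{hol}, there are $\varphi(q^\alpha)c(\chi)$
such maps for each structure.

Giving a structure together with such a map is the same as giving a
homomorphism $\beta\colon\Gamma\to\Hol(G_\chi)$ which induces the given
action on $H$, is transitive, and makes $\Gamma_1$ fix the identity. The
map is then $x\cdot1\mapsto\beta(x)(0,1)$. By (\ref{mult}), the
homomorphisms inducing the given action on $H$ correspond to the triples
$(s,u,w)$. The group $\Gamma_1$ fixes $(0,1)$ exactly when $u+w$ vanishes
on it. Transitivity is equivalent to that of $Q$ on $R\times\{1\}$. This
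gives the count.

Characters of $G$ of order prime to $q$ factor through $H$, so the
prime-to-$q$ part of $X(G)$ is $X(H)$. If $\chi\ne1$ then $R\subseteq G'$,
so there is no $q$-part. If $\chi=1$, the $q$-part consists of the
characters of $R$ invariant under multiplication by every $s(x)$.
\end{proof}

For the rest of this section we take $\Omega=\Gamma=Q\rtimes\Delta$,
where $Q=\langle\sigma\rangle$ is cyclic and $\Gamma$ acts on $Q$ through
$\psi\colon\Gamma\to R^\times$.

\begin{lemma}\label{cocycles}
Let $s\in\Hom(\Gamma,R^\times)$, and let $s_0$ be its component of order
prime to $q$.
\begin{itemize}
\item[(i)] If $s_0=\psi$, there are $q^\alpha c(\psi)$ cocycles
$u\colon\Gamma\to R(s)$, and $u\mapsto u(\sigma)$ maps them onto $R$.
\item[(ii)] If $s_0\ne\psi$, there are $c(s_0)$ cocycles, and each has
$u(\sigma)\in qR$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose $\psi\ne1$. Then $Q\subseteq\Gamma'$, so $s=s_0$ and
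(\ref{split}) applies. Moreover $\Hom_\Delta(Q,R(s))$ is $R$ if $s=\psi$
and is zero otherwise. Both assertions follow.

Suppose $\psi=1$, so that $\Gamma=Q\times\Delta$. If $s_0=1$, every
cocycle vanishes on $\Delta$. The value $u(\sigma)$ is arbitrary, since
$\sum_{i<q^\alpha}s(\sigma)^i=0$ in $R$. If $s_0\ne1$, choose
$y\in\Delta$ with $s(y)-1$ a unit. From $y\sigma=\sigma y$ we get
$$ (s(y)-1)u(\sigma)=(s(\sigma)-1)u(y). $$
So $u(\sigma)\in qR$, and $u$ is determined by its restriction to
$\Delta$. Thus the cocycles are the $q^\alpha$ coboundaries.
\end{proof}

\begin{proposition}\label{local}
The number of structures $G$ on $\Gamma$ lying over $(H,\chi)$ is given
by the following table.
$$ \begin{array}{c|cc}
 &\chi=1&\chi\ne1\\ \hline
 \psi=1&q^{\alpha-1}&2q^{\alpha-1}\\
 \psi\ne1&q^\alpha&c(\psi/\chi)+c(\psi\chi)\end{array} $$
If $\psi=\chi=1$, exactly $\varphi(q^{\alpha-j})$ of them have
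$m(G)=q^jm(H)$, for $1\le j\le\alpha$. In the other cases $m(G)=m(H)$.
\end{proposition}
\begin{proof}
By Lemma \ref{cycle}, the condition in Proposition \ref{lift} is that
$u(\sigma)+w(\sigma)$ be a unit. Let $\nu$ be the number of $s$ with a
given $s_0$. Then $\nu=q^{\alpha-1}$ if $\psi=1$, and $\nu=1$ otherwise.

If $\chi=1$, Lemma \ref{cocycles} forces $s_0=\psi$ and gives
$N(1)=\nu\varphi(q^\alpha)c(\psi)$. If $\chi\ne1$, exactly one of $s_0$
and $s_0/\chi$ must equal $\psi$. The corresponding cocycle must take a
unit value at $\sigma$, and the other cocycle is arbitrary. Hence
$$ N(\chi)=\nu\,\varphi(q^\alpha)\,c(\psi)
   \bigl(c(\psi/\chi)+c(\psi\chi)\bigr). $$
Dividing by $\varphi(q^\alpha)c(\chi)$ gives the table.

When $\psi=\chi=1$ there is one structure for each value
$s(\sigma)\in1+qR$. Exactly $\varphi(q^{\alpha-j})$ of these values have
$(s(\sigma)-1)R=q^jR$. When $\chi=1\ne\psi$ we have $s=\psi$, so $I=R$.
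\end{proof}

\section{Hopf-Galois structures of core type}

We use the following known results. Every structure on a cyclic group of
odd prime power order is cyclic \cite{Kohl}. On $C_4$ there is one
structure of each of the types $C_4$, $V_4$ \cite{By96}. On
$C_{2^\alpha}$ with $\alpha\ge3$ there are $2^{\alpha-2}$ structures of
each of the cyclic, dihedral and quaternion types, and no others
\cite{By07}.

\begin{lemma}\label{two}
Let $\Gamma$ be cyclic of order $2^\alpha$. If $\alpha=1$, the only
structure has $m=2$. Let $\alpha\ge2$.
\begin{itemize}
\item[(i)] The cyclic structures have $m=2^j$ with $2\le j\le\alpha$, and
$\varphi(2^{\alpha-j})$ of them occur for each $j$.
\item[(ii)] A noncyclic structure $G$ has exactly one maximal subgroup
invariant under all $\lambda_x$. This subgroup is cyclic, and $m(G)=2$.
\end{itemize}
\end{lemma}
\begin{proof}
The case $\alpha=1$ is clear. In (i), Lemma \ref{cycle} shows that a
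generator of $\Gamma$ acts as $a\mapsto sa+v$ with $v$ odd and
$s\equiv1\pmod4$. By Lemma \ref{byott} there is one structure for each
such $s$, and it has $m=\gcd(s-1,2^\alpha)$.

In (ii), a generator $\tau$ acts on $G/G'\cong V_4$ as a $4$-cycle. So
$\lambda_\tau$ induces an automorphism of order $2$, which fixes exactly
one of the three maximal subgroups. Hence $m(G)=2$. In $V_4$ and $Q_8$
all maximal subgroups are cyclic. In the other cases the cyclic maximal
subgroup is characteristic, so it is the invariant one.
\end{proof}

\begin{lemma}\label{psl}
Let $p\ge3$ be prime and let $G_0=\PSL_2(p)$ or $\SL_2(p)$. The regular
$C$-subgroups of $\Hol(G_0)$ consist of $p(p^2-1)$ groups whose
invariants $r_q$ are as in {\rm(b)} of \S1 and, if $p\equiv1\pmod4$, a
further $p(p^2-1)$ groups whose invariants are as in {\rm(c)}.
\end{lemma}
\begin{proof}
Put $S=\PSL_2(p)$ and $\Pi=\PGL_2(p)=\Aut(G_0)$. These act on the $p+1$
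points of the projective line, and $S$ consists of the even permutations
in $\Pi$.

First let $G_0=S$. Then
$$ \Hol(S)=\{(a,b)\in\Pi\times\Pi:aS=bS\}, $$
acting by $y\mapsto ayb^{-1}$. Let $\Gamma$ be a regular $C$-subgroup,
with projections $A$ and $B$. As $p$ is the largest prime dividing $|S|$,
the group $\Gamma$ has a normal subgroup of order $p$. Inversion on $S$
interchanges the two coordinates, so we may suppose that this subgroup
projects nontrivially to $A$. Then $A$ lies in the stabiliser
$\mathcal A\cong C_p\rtimes C_{p-1}$ of a point. Since $S\subseteq BA$,
the group $B$ is transitive on the line. So $B$ has no normal subgroup of
order $p$, and hence $p\nmid|B|$.

By Dickson's classification \cite[II.8]{Hup}, a subgroup of $\Pi$ of
order prime to $p$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$, and its
cyclic subgroups have order dividing $p-1$ or $p+1$. Now $B$ is a
$C$-group of order divisible by $p+1$. So either $B$ is cyclic of order
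$p+1$, or $p\equiv1\pmod4$ and $B$ is dihedral of order $p+1$. In both
cases $B$ is regular on the line, and it contains an odd permutation.

The group $(\mathcal A\times B)\cap\Hol(S)$ therefore has order $|S|$,
and so equals $\Gamma$. Conversely, for any such $\mathcal A$ and $B$,
this group is regular because $\mathcal A\cap B=1$. It is an extension of
$C_p$ by the group of pairs of equal sign in $C_{p-1}\times B$. For
cyclic $B$ the group of pairs is cyclic, and we obtain a $C$-group as in
(b). For dihedral $B$ it is $C_{(p+1)/2}\rtimes C_{p-1}$, with a
generator acting by inversion, and we obtain a $C$-group as in (c).

There are $p(p-1)/2$ cyclic subgroups $T$ of order $p+1$ in $\Pi$. The
normaliser of $T$ acts on the line as the symmetry group of a
$(p+1)$-gon. If $p\equiv1\pmod4$, it has exactly one regular dihedral
subgroup, and every dihedral $B$ arises in this way from a unique $T$.
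Allowing for the choices of coordinate and of $\mathcal A$, each family
has $2(p+1)\cdot p(p-1)/2=p(p^2-1)$ members.

Now let $G_0=\SL_2(p)$. The map $\Hol(G_0)\to\Hol(S)$ is surjective, with
central kernel $\{\pm1\}$. A regular $C$-subgroup of $\Hol(G_0)$ has an
element of order $2|S|_2$, whereas $2$-elements of $\Pi\times\Pi$ have
order at most $|S|_2$. So such a subgroup contains $-1$, and it is the
preimage of one of the groups $\Gamma$ above.

Conversely, the preimage of $\Gamma$ is regular, and we must show that
its Sylow $2$-subgroup is cyclic. The Sylow $2$-subgroup of $\Gamma$ is
generated by a pair whose entries have the distinct orders $(p-1)_2$ and
$(p+1)_2$. Its involution is therefore $(y,1)$ or $(1,y)$ with $y\in S$.
This lifts to left or right multiplication by a preimage of $y$, which
has order $4$ since $-1$ is the only involution in $\SL_2(p)$. So a lift
of the generator has twice its order, as required. Passing to the
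preimage does not change the $r_q$.
\end{proof}

\begin{proposition}\label{exceptional}
Let $G_0$ be an exceptional core and let $\Gamma$ be a $C$-group of the
same order. Then $e(\Gamma,G_0)=E(\Gamma,G_0)$, and every structure of
this type has $m=1$.
\end{proposition}
\begin{proof}
First let $G_0=\PSL_2(p)$ or $\SL_2(p)$ with $p\ge3$. Each of the
conditions (b), (c) determines $\Gamma$ up to isomorphism, by Lemma
\ref{standard}. Indeed, the image of $\Gamma$ in $U(\gamma)$ is $U(p)$ in
case (b). In case (c) it consists of the pairs formed by $a\in U(p)$ and
its Legendre symbol modulo $(p+1)/2$. As $|\Aut(G_0)|=p(p^2-1)$, Lemmas
\ref{byott} and \ref{psl} give $e(\Gamma,G_0)=|\Aut(\Gamma)|$ in these
cases, and $0$ otherwise. By (\ref{aut}) this is the stated value. For
$p=3$ it is $|G_0|$ if $r_3=2$, and $0$ if $r_3=1$.

Now let $G_0=P\rtimes C_{3^b}$ with $P=V_4$ or $Q_8$. Its quotients
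$\overline G=G_0/O_3(G_0)$ and $C=G_0/P$ are by characteristic subgroups.
Here $\overline G$ is $\PSL_2(3)$ or $\SL_2(3)$, and $G_0$ is the fibre
product of $\overline G$ and $C$ over $C_3$. Hence $\Aut(G_0)$ and
$\Hol(G_0)$ are the corresponding fibre products over $\Aut(C_3)$ and
$\Hol(C_3)$. In particular, $|\Aut(G_0)|=24\cdot3^{b-1}$.

A homomorphism $\Gamma\to\Hol(G_0)$ is thus a compatible pair
$\beta_1\colon\Gamma\to\Hol(\overline G)$,
$\beta_2\colon\Gamma\to\Hol(C)$. It is regular exactly when both are
transitive, because $|G_0|=\lcm(|\overline G|,|C|)$. Let $\sigma$
generate the Sylow $3$-subgroup of $\Gamma$. As $\Hol(\overline G)$ has no
element of order $9$, a transitive $\beta_1$ is a regular embedding of
$\Gamma/\langle\sigma^3\rangle$. By the case $p=3$, there are
$24|\overline G|$ of these if $r_3=2$, and none otherwise.

Let $r_3=2$. By Lemmas \ref{cycle} and \ref{cocycles}, a transitive
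$\beta_2$ has linear part $\psi_3$ and is given by a cocycle with unit
value at $\sigma$. By (\ref{split}), these cocycles are parametrised by
$U(3^b)\times\Z/3^b\Z$. Exactly $9^{b-1}$ of them have the reduction
modulo $3$ prescribed by $\beta_1$. Hence
$$ e(\Gamma,G_0)=\frac{24|\overline G|\,9^{b-1}}{24\cdot3^{b-1}}=|G_0|. $$

Finally, the insoluble cores are perfect. For a soluble core, $G_0/G_0'$
is a $3$-group, while $\Gamma/\Gamma'$ is a $2$-group when $r_3=2$. So
$m=1$ in all cases.
\end{proof}

We now show that every structure on a $C$-group has a core as a quotient.
The first step is a case of the Sylow theorem for skew braces \cite{Tru}.
Its combination with \cite{Kohl}, \cite{By07} and Suzuki's theorem also
appears in \cite{Dam}.

\begin{proposition}\label{reduce}
Let $G$ be a structure on a $C$-group $\Gamma$. There is a subset $M$ of
odd size which is a normal Hall subgroup of both $G$ and $\Gamma$, is a
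$C$-group under both laws, and is such that $G/M$ is a core.
\end{proposition}
\begin{proof}
For each prime $p$, the group $\Gamma$ permutes the left cosets of the
Sylow $p$-subgroups of $G$. The number of these cosets is prime to $p$,
so one is stabilised by a Sylow $p$-subgroup of $\Gamma$. After
translating by $\Gamma$, we may assume that this coset contains $1$. It
is then a Sylow $p$-subgroup of both $G$ and $\Gamma$, and so gives a
structure on a cyclic $p$-group. Thus the Sylow subgroups of $G$ of odd
order are cyclic. For $p=2$ we obtain a common Sylow subgroup $P$ which,
as a subgroup of $G$, is an ordinary core.

Suppose that $G$ has a normal $2$-complement $M$. It is characteristic in
$G$, so it is a subgroup of $\Gamma$. It is therefore the normal Hall
$2'$-subgroup of $\Gamma$, and we are done.

From now on, assume that $G$ has no normal $2$-complement. By Burnside's
transfer theorem, $P$ is not cyclic. We claim that $G$ has no subgroup of
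index $2$. Otherwise, the subgroup $G^2$ generated by the squares is
proper. Then $G^2\cap P$ is a proper subgroup of $P$ which contains the
Frattini subgroup and is invariant under $\lambda_x$ for $x\in P$. By
Lemma \ref{two}(ii) it is cyclic. So $G^2$, and hence $G$, has a normal
$2$-complement, which is a contradiction.

If $G$ is insoluble, Lemma \ref{suzuki} now gives $G=M\times G_0$. The
group $\Gamma$ acts on $G/M$ through $\Hol(G_0)$, whose order is prime to
$|M|$. So the point stabiliser $M$ is the kernel of this action, and it
is normal in $\Gamma$.

If $G$ is soluble, let $O$ be its largest normal subgroup of odd order,
and let $F$ be the Fitting subgroup of $G/O$. Then $F$ is a $2$-group
containing its centraliser, so $(G/O)/F$ embeds in $\Out(F)$. This
quotient is nontrivial and has no subgroup of index $2$. Now $F$ is
cyclic, dihedral or quaternion. So $\Out(F)$ is a $2$-group unless $F$ is
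$V_4$ or $Q_8$, when it is $S_3$. Hence $F\cong V_4$ or $Q_8$, and
$(G/O)/F\cong C_3$.

Let $M$ be the normal $3$-complement of the $C$-group $O$. The group $G$
acts on the cyclic $3$-group $O/M$ through an abelian quotient, which has
odd order. So $P$ centralises $O/M$. The preimage of $F$ in $G/M$ is then
a direct product $P\times O/M$, and it follows that $G/M$ is a soluble
exceptional core. Lastly, $M$ is characteristic in $G$, so it is a
subgroup of $\Gamma$. It is the Hall subgroup of $\Gamma$ for the primes
exceeding $3$, which is normal.
\end{proof}

\section{Proofs of Theorems \ref{type} and \ref{total}}\label{proofs}

Let $\Gamma$ be a $C$-group with a normal Hall subgroup $M$ of odd order
$n_1$ and index $n_0$. The quotient $\Gamma/M$ has the same invariants
$r_q$ as $\Gamma$ for $q\mid n_0$. Such an $M$ always exists for
$n_0=n_2$. It also exists for any even Hall divisor $n_0$ such that
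$r_q\mid n_0$ for all $q\mid n_0$, as one sees from the presentation in
\S3. In particular, it exists whenever one of (a)--(c) holds.

Let $q_1<\dots<q_l$ be the primes dividing $n_1$. Let $M_i$ be the Hall
$\{q_{i+1},\dots,q_l\}$-subgroup of $M$, which is normal in $\Gamma$. The
Sylow $q_i$-subgroup of $\Gamma/M_i$ is normal, and $\Gamma$ acts on it
through $\psi_{q_i}$. Start with a structure $H_0$ of core type on
$\Gamma/M$. For $i=1,\dots,l$ in turn, choose
$$ \chi_{q_i}\in X(H_{i-1})\quad\text{with}\quad\chi_{q_i}^{\,q_i-1}=1, $$
and then a structure $H_i$ on $\Gamma/M_i$ lying over
$(H_{i-1},\chi_{q_i})$. The result is a structure $G=H_l$ on $\Gamma$.

\begin{lemma}\label{build}
Every structure on $\Gamma$ arises exactly once in this way, as $n_0$
varies. The resulting group $G$ is standard with core $H_0$. Its
invariant $g$ is the product of the $n_q$ with $\chi_q\ne1$, and $D$ is
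the image of $\chi=(\chi_q)_{q\mid g}\colon\Gamma\to U(g)$.
\end{lemma}
\begin{proof}
Given $G$, take $M$ as in Proposition \ref{reduce}. The terms of the
Sylow tower of $(M,*)$ are characteristic in $G$. They are therefore
subgroups of $\Gamma$ contained in $M$, and so they are the $M_i$. Thus
$G$ arises, with $H_i=G/M_i$.

Suppose inductively that $H_{i-1}=C_{g'}\rtimes(C_{k'}\times H_0)$. The
character $\chi_{q_i}$ is trivial on $C_{g'}$, which lies in the
commutator subgroup. So $H_i$ has the same form. The new Sylow subgroup
is absorbed into $C_{k'}$ if $\chi_{q_i}=1$, and into $C_{g'}$ otherwise.
The restriction of $\chi_{q_i}$ to $H_0$ lies in $X(H_0)$. Lemma
\ref{two} and Proposition \ref{exceptional} then show that the core acts
as required in a standard group.

Finally, $G$ determines $n_0$ by Lemma \ref{standard}, and hence it
determines all the $H_i$ and $\chi_{q_i}$.
\end{proof}

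The step at $q_i$ multiplies $m$ by a power of $q_i$, and no $q_j$ with
$j\ge i$ divides $q_i-1$. Therefore
\begin{equation}\label{gcd}
 \gcd(m(H_{i-1}),q_i-1)=\gcd(m(G),q_i-1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{type}]
By Lemma \ref{build}, only standard types occur. Fix one, with invariants
$G_0$, $g$, $D$. If the core is exceptional and $\Gamma$ has no normal
subgroup of index $n_0$, then $e(\Gamma,G)=0=E$. So we may assume that
this subgroup exists.

By Lemmas \ref{standard} and \ref{build}, we must count the sequences of
choices for which $H_0\cong G_0$ and $\chi$ is a surjection
$\Gamma\to D$, with $\chi_q=1$ for $q\nmid g$. Since $\Gamma/\Gamma'$ is
cyclic of order $n/\gamma$, there are $\varphi(d)$ such surjections if
$\gcd(d,\gamma)=1$, and none otherwise.

Fix one of them. By (\ref{gcd}), the conditions
$\chi_{q_i}\in X(H_{i-1})$ together amount to $d\mid m(G)$. This says
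that $d_0\mid m(H_0)$ and that the step at each $q\mid d_1$ multiplies
$m$ by a multiple of $d_q$. By Lemma \ref{two}, the counts quoted before
it, and Proposition \ref{exceptional}, there are $E$ choices for $H_0$.
By Proposition \ref{local}, the number of choices at a prime $q\mid n_1$
is
$$ \begin{cases}
 n_q/\max(q,d_q)&\text{if }q\nmid g,\ q\nmid\gamma,\\
 2n_q/q&\text{if }q\mid g,\ q\nmid\gamma,\\
 n_q&\text{if }q\nmid g,\ q\mid\gamma,\\
 c(\psi_q/\chi_q)+c(\psi_q\chi_q)=2n_q\rho_q(\chi_q)
   &\text{if }q\mid g,\ q\mid\gamma.\end{cases} $$
In the first line we have summed $\varphi(n_q/q^j)$ over
$q^j\ge\max(q,d_q)$. In the other lines $q\nmid d$. Multiplying these
numbers and summing over $\chi$ gives (\ref{e-formula}).
\end{proof}

For cyclic $\Gamma$ we have $\gamma=1$, and $E=0$ for every exceptional
core. Corollary \ref{cyclic} follows.

\begin{proof}[Proof of Theorem \ref{total}]
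Fix $n_0$. We count the structures with a given value $m=m(G)$, which is
a divisor of $n/\gamma$. For even $n$, Lemma \ref{two} shows that there
are $W_2(m)$ choices of an ordinary core structure $H_0$. For an
exceptional core $G_0$ there are $E(\Gamma,G_0)$ choices, and then
$m\mid n_1$.

At a prime $q\mid n_1$, (\ref{gcd}) shows that $\delta=\gcd(m,q-1)$
characters $\chi_q$ are available. We apply Proposition \ref{local}. If
$q\mid m$, we need $\chi_q=1$, and there are $\varphi(n_q/m_q)$ choices.
If $q\nmid m\gamma$, we need $\chi_q\ne1$, and there are
$2(\delta-1)n_q/q$ choices. If $q\mid\gamma$, there are
$$ n_q+2\sum_{\chi_q\ne1}c(\psi_q/\chi_q) $$
choices, since the available characters are closed under inversion. Each
of the $\delta-1$ summands equals $n_q$, except that one of them equals
$1$ when $r_q\mid m$. So the number of choices is $W_q(m)$ in every case.
Multiplying over $q$, and summing over $m$ and the cores, gives the
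result.
\end{proof}

\section{Proof of Theorem \ref{sqfree}}

Let $n=|\Omega|$ be squarefree, with largest prime factor $q$, and let
$\Gamma$ act faithfully. For $n\le2$ there is a single structure, with
$m=n$. So let $q$ be odd, and put $R=\F_q$.

\subsection{Necessity of admissibility}
Any structure on $\Omega$ has the form $G=R\rtimes_\chi H$. By Lemma
\ref{hol}, $|\Hol(G)|$ divides $q^2(q-1)|\Hol(H)|$. By induction, all
primes dividing $|\Hol(H)|$ are less than $q$. Hence the elements
$[1,u,w,1]$ form a normal Sylow $q$-subgroup of $\Hol(G)$. By
(\ref{mult}), as a $\Gamma$-module this subgroup is $R(s)$ if $\chi=1$,
and $R(s)\oplus R(s/\chi)$ otherwise. Its intersection with $\Gamma$ is a
nonzero submodule, so it has the form required for admissibility. The
quotient $H$ is a structure for a subextension of degree $n/q$, and we
conclude by induction that $L/K$ is admissible.

\subsection{The local count}
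Now let $L/K$ be admissible, and let $Q$ be the Sylow $q$-subgroup of
$\Gamma$. By the remarks before Proposition \ref{lift}, the subfield of
degree $n/q$ in the chain corresponds to the set $\overline\Omega$ of
$Q$-orbits. In particular the chain is unique, by induction.

By the Schur--Zassenhaus theorem we may write $\Gamma=Q\rtimes\Delta$ and
$\Gamma_1=Q_1\rtimes\Delta_1$, where $\Delta_1\subseteq\Delta$ and
$[Q:Q_1]=q$. Write $\psi$, $\psi'$ for $\psi_q$, $\psi_q'$. In dimension
two, the line $Q_1$ is not normal in $\Gamma$, since the action is
faithful. So it is neither of the two eigenlines. As it is stable under
$\Delta_1$, the character $\psi/\psi'$ is trivial on $\Gamma_1$.

We evaluate $N(\chi)$ using (\ref{split}). Since $\chi$ is trivial on
$\Gamma_1$, the restriction of $u+w$ to $\Gamma_1$ is a cocycle for $s$.
The conditions of Proposition \ref{lift} therefore separate into two
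independent ones:
\begin{itemize}
\item[(A)] the linear form $(u+w)|_Q$ has kernel $Q_1$;
\item[(B)] $u+w$ vanishes on $\Delta_1$.
\end{itemize}

In dimension one, (A) is soluble exactly when $s=\psi$ or $s=\psi\chi$.
In dimension two, the form must be nonzero on both eigenlines, so (A) is
soluble exactly when $\{s,s/\chi\}=\{\psi,\psi'\}$. Whenever (A) is
soluble it has $q-1$ solutions, and $s=\psi$ on $\Gamma_1$.

For (B), recall that $u|_\Delta$ and $w|_\Delta$ are coboundaries. If
$\psi(\Gamma_1)=1$, then (B) holds automatically. It then has $c(s)$
solutions if $\chi=1$, and $c(s)c(s/\chi)$ solutions if $\chi\ne1$. If
$\psi(\Gamma_1)\ne1$, write $u|_\Delta=a(s-1)$ and
$w|_\Delta=a'(s/\chi-1)$, with $a'=0$ when $\chi=1$. Then (B) says that
$a+a'=0$, and it has $c(\chi)$ solutions.

We now sum over $s$ and divide by $(q-1)c(\chi)$. In each of the cases
(i)--(iv) of \S1, this shows that exactly $f_q(\chi)$ structures lie over
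$(H,\chi)$. By Proposition \ref{lift}, we have $m(G)=qm(H)$ in case (i)
with $\chi=1$, and $m(G)=m(H)$ otherwise.

\subsection{Summation}
The local count applies to $\Gamma^{(p)}$ for every odd prime $p\mid n$.
The prime $2$, if present, is in case (i) and contributes one structure,
with $m=2$. All prime factors of $[L:L_p]$ exceed $p$. So a character of
order at most $p$ is trivial on $\Gamma_1$ if and only if it is trivial
on $\Gal(\widetilde L/L_p)$. Hence the cases (i)--(iv) are the same
whether they are read in $\Gamma$ or in $\Gamma^{(p)}$.

We claim that the primes dividing $m_0=|\widehat\Omega|$ are exactly
those in case (i). A character of order $p$ in $\widehat\Omega$ factors
through $\Gamma^{(p)}$. On the Sylow $p$-subgroup it gives a nonzero
invariant linear form, whose kernel is the intersection with the point
stabiliser. This kernel is normal, hence trivial, so we are in case (i).
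Conversely, in case (i) the Sylow subgroup is a direct factor of
$\Gamma^{(p)}$, and projection onto it gives such a character.

We now build structures one prime at a time, as in \S\ref{proofs}. For a
fixed type $G$, the characters $\chi_p$ are the components of a
surjection $\chi\colon\Gamma\to D$ trivial on $\Gamma_1$. Given such a
$\chi$, each prime $p\mid d$ is in case (i) and has $\chi_p=1$. So the
condition $d\mid m(G)$ holds automatically, and $\chi$ contributes
$\prod_pf_p(\chi_p)$ structures. This proves the first formula.

Next fix $m(G)=m$, a divisor of $m_0$. At each prime $p$ we sum
$f_p(\chi_p)$ over the $\gcd(m,p-1)$ available characters. In case (i) we
must take $\chi_p=1$ if $p\mid m$, and $\chi_p\ne1$ otherwise. The sum is
$W_p(m)$, which proves the second formula.

Finally, in cases (ii) and (iv) the character $\psi_p$, respectively
$\psi_p/\psi_p'$, lies in $\widehat\Omega$, so $r_p\mid m_0$. Hence every
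factor of the term $m=m_0$ is positive, and an admissible extension has
at least one structure. \qed

\section{Examples}

\subsection{Cyclic extensions}
By Theorem \ref{total}, the number of Hopf-Galois structures on a cyclic
extension of degree $n$ is
$$ \sum_{m\mid n}\varepsilon(m)\,\varphi(n/m)
   \prod_{q\mid n,\ q\nmid m}\frac{2(\gcd(m,q-1)-1)}{q-1}, $$
where $\varepsilon(m)=2$ if $8\mid n$ and $m\equiv2\pmod4$, and
$\varepsilon(m)=1$ otherwise. For squarefree $n$, this replaces the
alternating sum of \cite[Theorem 2]{AB18} by a sum of nonnegative terms.

For $n=1806$, the divisors $m=2,6,14,42,86,258,602,1806$ contribute
$$ 8+100+52+82+4+10+2+1=259. $$
The four-prime example in the March 2017 version of \cite{AB18} gives
$211$ instead. Its table omits the factorisation $d=14$, $g=129$, which
accounts for two types with $24$ structures each.

\subsection{Dihedral extensions}
Let $\Gamma$ be dihedral of order $2N$ with $N$ odd. Only $m=2$
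contributes, and there are $\prod_{q\mid N}(N_q+2)$ structures.

\subsection{Exceptional types}
Let $\Gamma=C_3\rtimes C_4$ with nontrivial action. Then $S(12)=10$, and
there are $12$ further structures of type $A_4$. For $C_3\rtimes C_8$ we
have $S(24)=30$, and there are $24$ further structures of type
$\SL_2(3)$.

Let $\Gamma=C_{15}\rtimes C_4$ with $r_3=2$ and $r_5=4$. The terms $m=2$
and $m=4$ give $S(60)=75+135=210$. There are also $12\,S(5)=60$
structures of type $C_5\times A_4$, and $120$ of type $A_5$. The total is
$390$.

\subsection{Two primes}
Let $L/K$ be admissible of degree $pq$, with $p\mid q-1$, and suppose
that it has a cyclic subextension of degree $p$. According as $q$ is in
case (i), (ii), (iii) or (iv), Theorem \ref{sqfree} gives
$$ 2p-1,\qquad(2p-3)q+2,\qquad2p-1,\qquad2\kappa $$
Hopf-Galois structures. The first two values are those for the two Galois
extensions of degree $pq$.

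\end{document}
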